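# Length spectra and self-embeddings of finitely generated Kleinian groups in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using reflection groups commensurable with groups of fibered 3-manifolds, we construct two faithful discrete representations of one finitely generated group into $\mathrm{Isom}\,\mathbf H^4$. Their translation lengths agree up to a factor 3, yet one limit set is connected and the other is not. We also obtain two representations of a closed surface group with comparable translation lengths and no equivariant homeomorphism between the limit sets. This answers a question from Kapovich's problem list. A second extension of a fibered group by reflections contains a finitely generated free group which is conjugate in $\mathrm{Isom}^+\mathbf H^4$ to a proper subgroup of itself. Four is the least dimension in which this can happen.

## 1 Introduction and statement of results

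In this paper a Kleinian group is a discrete subgroup $\Gamma$ of $\mathrm{Isom}\,\mathbf H^n$. It acts conformally on the sphere $S^{n-1}=\mathbf R^{n-1}\cup\{\infty\}$, which splits into the limit set $\Lambda(\Gamma)$ and the domain of discontinuity $\Omega(\Gamma)$. The translation length of an isometry $g$ is
$$\ell(g)=\inf_x d(x,gx)=\lim_{m\to\infty}d(o,g^mo)/m ,$$
where $o$ is any point. Two faithful discrete representations $\rho_1,\rho_2$ of a group $\Delta$ will be called *comparable* if, for some constant $C$,
$$C^{-1}\ell(\rho_1(g))\le \ell(\rho_2(g))\le C\,\ell(\rho_1(g))\qquad\text{for all } g\in\Delta. \tag{1}$$

We consider two questions about finitely generated Kleinian groups.

The first, from Kapovich's list [8], is whether (1) forces the two limit sets to be related by an equivariant quasiconformal homeomorphism. For geometrically finite groups it does, by a theorem of Tukia [17]. For finitely generated groups in $\mathbf H^3$ a positive answer comes from the ending lamination theorem [11], [3]. The question thus asks whether this form of that theorem survives in higher dimensions.

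The second is due to Ohshika and Potyagailo [12] (see also [7, Question 12.11]): can a finitely generated non-elementary Kleinian group be conjugate to a proper subgroup of itself? In $\mathbf H^3$ it cannot, by [12] and the tameness theorem. Ray [14] recently found an example in $\mathbf H^n$ for some $n$. He modified the small cancellation group of Baker and Riley [2] and applied the embedding theorem of Desgroseilliers and Haglund [4]. That method leaves the low dimensions open.

Kapovich and Potyagailo [9], [10], [6], [13] showed that the finiteness theorems of Ahlfors and Sullivan fail in $\mathbf H^4$. We use the idea of Potyagailo's paper [13]. There a right-angled reflection group, commensurable with the group of a fibered 3-manifold, is deformed in $\mathbf H^4$ until a new parabolic element appears. The fiber subgroup stays finitely generated, while the monodromy repeats the new feature infinitely often. In [13] the parabolic lies in the fiber subgroup. We make it transverse to the fibration.

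**Theorem 1.** *There are a finitely generated group $\Delta$ and comparable faithful discrete representations $\rho_1,\rho_2\colon\Delta\to\mathrm{Isom}^+\mathbf H^4$ whose limit sets admit no equivariant homeomorphism. Each of the following can be arranged.*

1. *$\Delta$ is a free product of two closed surface groups, and $C=3$. In both representations the nontrivial elements are loxodromic, with translation lengths bounded away from zero. The set $\Lambda(\rho_1(\Delta))$ is connected and $\Lambda(\rho_2(\Delta))$ is disconnected.*
2. *$\Delta$ is free, $C=3$, the set $\Lambda(\rho_1(\Delta))$ is connected and $\Lambda(\rho_2(\Delta))$ is disconnected.*
3. *$\Delta$ is the fundamental group of a closed orientable surface.*

**Theorem 2.** *There are a non-abelian free Kleinian group $K\subset\mathrm{Isom}^+\mathbf H^4$ of finite rank and an element $t\in\mathrm{Isom}^+\mathbf H^4$ such that $tKt^{-1}\subsetneq K$.*

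**Remark.** Both theorems pass to every $\mathbf H^n$, $n\ge4$, by the standard inclusion. So both questions are now decided in every dimension. The groups in parts (2) and (3) of Theorem 1 contain parabolic elements. So does $K$, unlike the group in [14]. We do not know whether these can be avoided in $\mathbf H^4$.

Several other ingredients have precedents. Combining cusped fibered groups in $\mathbf H^4$ goes back to [6], [10], and Sun [15] glued fiber subgroups to obtain non-separable subgroups. Necklaces of spheres are a classical source of surface groups acting on $S^3$, see [5]. As in [14], the self-embedding comes from an ascending HNN extension.

## 2 Outline of the proof

**Step 1.** We realize a virtually fibered right-angled reflection group $W$ by spheres in $S^3$, two of which are tangent at $\infty$. The limit set of $W$ then lies in an infinite solid cylinder $T$, together with the point $\infty$. We choose a fibration for which the parabolic element fixing $\infty$ has no power in the fiber group $F$. Then $\infty$ is a limit point of $F$, but every nontrivial element of $F$ sends the whole exterior of $T$ into $T$.

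**Step 2.** We combine $F$ with a second copy of itself in two ways. In the first, the second cylinder is skew to $T$, so the two limit sets meet at $\infty$. In the second, it is inverted into a small ball, so they are disjoint. Take points at distances $m$ and $m'$ along the two cylinders. Passing from one to the other costs about $2\log\max(m,m')$ in the first case and about $2\log m+2\log m'$ in the second. These quantities are comparable, which gives (1). When $F$ is free, necklaces of reflections close the free product up to a surface group.

**Step 3.** For Theorem 2 we adjoin to a cusped fibered group the reflections in three horospheres, and in one further sphere which meets each of them at angle $\pi/3$. In a suitable infinite cyclic cover, the last reflection contributes three generators at each level. The hexagonal relations express the generators at level $n+1$ through those at level $n$, by a substitution of determinant $\pm2$. Hence the levels $n\ge0$ generate a finitely generated group, and the monodromy conjugates it properly into itself. *End of outline*

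## 3 Preliminaries

We use the upper half-space model of $\mathbf H^4$ over $\mathbf R^3$, with base point $o=(0,1)$. We need the following form of Poincaré's theorem, see [18].

**Lemma 1.** *Let $\mathcal B$ be a family of open round balls in $S^3$ which is finite or has diameters tending to zero. Suppose that any two of the balls are disjoint or meet at angle $\pi/2$ or $\pi/3$, measured outside both. Suppose that $D=S^3\setminus\bigcup\mathcal B$ has interior points.*

*Then the reflections in the boundary spheres generate a discrete group $W$. Its defining relations are $r^2=1$ and, for spheres meeting at angle $\pi/m$, $(rr')^m=1$. The polyhedron $Q\subset\mathbf H^4$ lying outside the half-spaces over the balls is fundamental for $W$. Distinct points of $Q\cup D$ are inequivalent, and the stabilizer of such a point is generated by the generating reflections which fix it.*

Suppose in addition that a group $\Gamma$ permutes $\mathcal B$, and that some nonempty open subset of $D$ has pairwise disjoint $\Gamma$-translates. Then its translates under $W\rtimes\Gamma$ are pairwise disjoint too. Therefore
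$$\langle W,\Gamma\rangle\cong W\rtimes\Gamma\quad\text{is discrete.}\tag{2}$$

We use two finite right-angled configurations. Each has two distinguished balls $B_a,B_b$, tangent at a point which lies in no other closed ball.

**Configuration I.** Take a regular icosahedron of edge $\sqrt2$ and discard two opposite vertices. The other ten lie in two parallel planes at distance $(1+1/\sqrt5)^{1/2}>1$. Take the unit balls centered at these ten vertices, and let $B_a,B_b$ be the two half-spaces outside the slab between the planes.

Non-adjacent vertices are more than $2$ apart. So the orthogonal pairs correspond to the edges of the icosahedron, and the other pairs have disjoint closures, except that $B_a,B_b$ touch at $\infty$. Abstractly, $W$ is the reflection group of the right-angled dodecahedron in $\mathbf H^3$.

**Configuration II.** Take the four half-spaces $\pm x_1>1$, $\pm x_2>1$, and the four unit balls centered at $(\pm1,0,0)$, $(0,\pm1,0)$. They cut out a regular ideal octahedron in $\{x_3>0\}\cong\mathbf H^3$. Add the horoballs
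$$B_a=\{x_3>4/3\},\qquad B_b=\{|x-(0,0,2/3)|<2/3\}.$$

The ball $B_a$ is orthogonal to the four half-spaces, $B_b$ is orthogonal to the four unit balls, and $B_a,B_b$ touch at $(0,0,4/3)$. Abstractly, $W$ is the orbifold group of a truncated octahedron with mirrors on its hexagons and on two opposite squares.

In both cases $[W,W]$ is the fundamental group of a compact orientable irreducible 3-manifold $M$ with $\chi(M)=0$. In case I, $M$ is closed and hyperbolic. In case II it consists of truncated cusped hyperbolic manifolds glued along some, but not all, of their boundary tori.

Let $a,b$ be the reflections in $\partial B_a,\partial B_b$, and put $E=\langle a,b\rangle$ and $u=ab$. Send the point of tangency to $\infty$, so that $\partial B_a,\partial B_b$ become planes $x_1=\mathrm{const}$. The other balls are now bounded. They lie in a closed solid cylinder $T_0$ with axis parallel to the $x_1$-axis. Put $U_0=\mathbf R^3\setminus T_0$.

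In case II we also fix a compact connected set $Y\subset D$ which meets $U_0$ and all ten spheres, and whose points have finite stabilizers. In the original coordinates, start with the square $|x_1|,|x_2|\le1$, $x_3=4/3$, and remove a small disc about its center. Then add the vertical segments which descend from it, over $(\pm1,0)$, $(0,\pm1)$ and $(1/2,0)$, until they first reach one of the five round spheres.

Choose a closed solid cylinder $T$, coaxial with $T_0$, whose interior contains $T_0$ and, in case II, $Y$. After a similarity we may assume that
$$T=\{x:\ (x_2-10)^2+x_3^2\le 1/4\}.$$
Put $U=\mathbf R^3\setminus T$.

**Lemma 2.** *The stabilizer of $\infty$ in $W$ is $E$. For $w\in W\setminus E$ we have $w(U_0)\subset T_0$. Moreover $\Lambda(W)\subset T_0\cup\{\infty\}$ and $W\cdot(D\cap T)\subset T$.*

*Proof.* The first assertion is contained in Lemma 1. We have $U_0=E\cdot(U_0\cap D)$, and the points of $U_0\cap D$ have stabilizers in $E$. Since distinct points of $D$ are inequivalent, $w(U_0)$ contains neither $\infty$ nor a point of $U_0$ when $w\notin E$. As $E$ acts discontinuously on $U_0$, it follows that $U_0\subset\Omega(W)$. Finally, $U=E\cdot(U\cap D)$, so no point of $D\cap T$ is equivalent to a point of $U\cup\{\infty\}$. $\square$

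**Lemma 3.** *There are an orientation-preserving torsion-free subgroup $G\subset W$ of finite index and a subgroup $F\lhd G$ with $G/F\cong\mathbf Z$, such that $F$ meets every conjugate of $E$ trivially. The group $F$ is a closed surface group in case I, and a free group of finite rank in case II.*

*Proof.* Agol's theorem [1, Theorem 1.1] states that a compact irreducible orientable 3-manifold with $\chi=0$ virtually fibers if its group embeds in a right-angled Coxeter group. So there is $G\subset[W,W]$, normal and of finite index in $W$, with a fibered class $\chi_0\colon G\to\mathbf Z$.

Killing all the generators except $a,b$ retracts $W$ onto $E$. The retraction maps $G$ into $\langle u\rangle\cong\mathbf Z$; call this homomorphism $\theta$. Choose $m>0$ with $u^m\in G$. The elements $wu^mw^{-1}$, $w\in W$, form finitely many conjugacy classes in $G$, and $\theta=\pm m$ on each of them.

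The fibered classes form an open cone [16]. Hence, for large $N$, the class $N\chi_0+\theta$ is fibered and is nonzero on all these elements. Let $F$ be its kernel. It is the group of a connected fiber, which is closed in case I and has boundary in case II. A nontrivial element of $G\cap wEw^{-1}$ is a power of $wuw^{-1}$, so it does not lie in $F$. $\square$

**Lemma 4.** *The set $\Lambda(F)$ is connected and contains $\infty$. In case I there is $\varepsilon>0$ such that $\ell(h)\ge\varepsilon$ for all $h\in F\setminus\{1\}$.*

*Proof.* Since $F$ is an infinite normal subgroup of the non-elementary group $G$, we have $\Lambda(F)=\Lambda(G)=\Lambda(W)\ni\infty$.

The group $G$ has one end, because $F$ is infinite and finitely generated and $G/F\cong\mathbf Z$. In the ball model, the Euclidean distance between $go$ and $gso$ tends to zero as $g\to\infty$, for each generator $s$. A partition of $\Lambda(G)$ into two nonempty closed sets would therefore divide the Cayley graph into two infinite parts joined by finitely many edges. So $\Lambda(G)$ is connected.

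In case I, choose $2\varepsilon$ smaller than the distance between any two disjoint walls of $Q$, other than the pair $a,b$. Suppose that $x\in Q$ and $d(x,wx)<\varepsilon$. Folding the segment $[x,wx]$ into $Q$ shows that $w$ is a product of reflections in walls within distance $\varepsilon$ of $x$. No wall is orthogonal to both $a$ and $b$. So these reflections generate either a finite group or $E$. By Lemma 3, $w$ is not conjugate to a nontrivial element of $F$. $\square$

## 4 Proof of Theorem 1

Let $h\in F\setminus\{1\}$. By Lemmas 2 and 3, $h(U)\subset T$, and the points $p_h=h^{-1}(\infty)$ and $q_h=h(\infty)$ lie in $T$. If $r_h$ is the radius of the isometric sphere of $h$, then
$$|h'(x)|=\frac{r_h^2}{|x-p_h|^2},\qquad |h(x)-q_h|=\frac{r_h^2}{|x-p_h|}.\tag{3}$$

The half-space $x_2>21/2$ lies in $U$, at distance $\delta\le1$ from $p_h$. Its image lies in $T$, so $\delta>0$ and the image is a ball of diameter $r_h^2/\delta\le1$. Hence $r_h\le1$. Put
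$$\lambda(h)=\log\frac{|p_h|\,|q_h|}{2r_h^2}.$$
All points of $T$ have norm at least $19/2$, so $\lambda(h)>3.8$.

The isometry $h$ sends $(p_h,r_h)$ to $(q_h,r_h)$. We can go from $o$ to $(p,r)$ by rising to height $|p|$, moving horizontally and descending. This path has length $\log|p|+1+\log(|p|/r)$. Therefore
$$d(o,ho)\le 2+2\log(|p_h||q_h|)+2\log(1/r_h)\le 2\lambda(h)+2+2\log2\le3\lambda(h).\tag{4}$$

Consider the two involutions
$$\tau_1(x_1,x_2,x_3)=(x_3,-x_2,x_1),\qquad \tau_2(x)=x/|x|^2 .$$
Both fix $o$ and map $T$ into $U$. Let $\hat\Delta=F*\langle\tau\mid\tau^2\rangle$. Define $\rho_k$ on $\hat\Delta$ by the inclusion on $F$ and by $\rho_k(\tau)=\tau_k$.

**Lemma 5.** *Let $g=h_1\tau h_2\tau\cdots h_m\tau$, with $m\ge1$ and $h_i\in F\setminus\{1\}$. For $k=1,2$,*
$$\sum_i\lambda(h_i)\le\ell(\rho_k(g))\le d(o,\rho_k(g)o)\le3\sum_i\lambda(h_i).$$

*Proof.* The last inequality follows from (4), since $\tau_k$ fixes $o$. For the first, we claim that all $x,p\in T$ satisfy
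$$|\tau_k(x)-p|\ge9,\qquad \frac{|\tau_k(x)-p|^2}{|\tau_k'(x)|}\ge|x|\,|p|.\tag{5}$$

For $k=1$, put $\bar x=(x_1,10,0)$ and $\bar p=(p_1,10,0)$. Then $|\tau_1\bar x-\bar p|^2\ge|\bar x|^2+|\bar p|^2$. Since $|x|+|p|\ge19$, we get
$$|\tau_1x-p|\ge\frac{|x|+|p|-1}{\sqrt2}-1\ge\frac{|x|+|p|}2 .$$
For $k=2$ we have $|\tau_2x|\le2/19$ and $|\tau_2'(x)|=|x|^{-2}$, and
$$|x|\,|\tau_2x-p|\ge|x||p|-1\ge\frac{|x|+|p|}2 .$$
Both cases of (5) follow.

The map $h\tau_k$ sends $T$ into $T$. By (3) and (5), for $x\in T$,
$$|(h\tau_k)'(x)|\le\frac{r_h^2}{|x||p_h|}\le\frac1{90},\qquad |h\tau_k(x)|\ge|q_h|-\frac19\ge\frac{|q_h|}2 .$$
So $\rho_k(g)$ contracts the closed convex set $T$. It has a fixed point $z\in T$, and $\ell(\rho_k(g))=-\log|\rho_k(g)'(z)|$.

Apply the chain rule at $z$. The factor $h_i\tau_k$ is differentiated at a point of $h_{i+1}\tau_k(T)$, with indices taken modulo $m$. Hence
$$|\rho_k(g)'(z)|\le\prod_i\frac{2r_{h_i}^2}{|q_{h_{i+1}}|\,|p_{h_i}|}=\exp\Big(-\sum_i\lambda(h_i)\Big).\qquad\square$$

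**Parts (1) and (2).** Every element of $\hat\Delta\setminus\{1,\tau\}$ takes the form in Lemma 5 after multiplication by $\tau$ on one or both sides, if necessary. This does not change the displacement of $o$. Consequently
$$\tfrac13\,d(o,\rho_1(g)o)\le d(o,\rho_2(g)o)\le3\,d(o,\rho_1(g)o)\qquad(g\in\hat\Delta).\tag{6}$$
Applying (6) to the powers of $g$ gives (1) with $C=3$.

By Lemma 5 and (4), a bound on $d(o,\rho_k(g)o)$ bounds $m$ and every $d(o,h_io)$. So $\rho_k$ is discrete. It is faithful, because the lower bound in Lemma 5 is positive.

Let $\Delta=F*\tau F\tau$. This subgroup has index two in $\hat\Delta$, and both of its images preserve orientation. A nontrivial element of $\Delta$ is conjugate in $\hat\Delta$ either to an element of $F$ or to an element as in Lemma 5. In case I, Lemma 4 shows that its translation length is at least $\min(\varepsilon,3.8)$. In case II the group $\Delta$ is free.

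The connected set $\Lambda(F)$ is $F$-invariant, and it meets $\tau_1\Lambda(F)$ at $\infty$. So the union of its translates under $\rho_1(\hat\Delta)$ is connected. The closure of this union is $\Lambda(\rho_1(\Delta))$, which is therefore connected.

For $\rho_2$, the orbit of a point $y$ of the unit sphere lies in $\{y\}\cup T\cup\tau_2T$. So $\Lambda(\rho_2(\Delta))$ lies in the union of the disjoint compact sets $T\cup\{\infty\}$ and $\tau_2(T\cup\{\infty\})$. It meets both, so it is disconnected. This proves (1) and (2).

**Part (3).** We now use configuration II. In the next two lemmas we fix $k$ and identify $\hat\Delta$ with its image under $\rho_k$.

**Lemma 6.** *The domain $\Omega(\Delta)$ has a $\Delta$-invariant component $\Omega_0\subset\mathbf R^3$.*

*Proof.* The open set $V=U_0\cap\tau U_0$ is connected and $\tau$-invariant. For $g\in\hat\Delta\setminus\{1,\tau\}$, Lemma 2 gives $gV\subset T_0\cup\tau T_0$. So $V\subset\Omega(\Delta)$.

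The set $WY$ is connected, because each generator of $W$ fixes a point of $Y$. It is $F$-invariant and meets $V$. We show that it lies in $\Omega(\Delta)$.

A point of $Y$ has finite stabilizer and lies in the interior of $T$. So a small neighbourhood of it is covered by translates of $D\cap T$. By Lemma 2, every point of $WY$ thus has a neighbourhood $N$ with $F\cdot N\subset T$. Shrink $N$ so that its $F$-translates are disjoint. For a reduced word $g=h_0\tau h_1\cdots\tau h_m$ with $m\ge1$ we have $gN\subset h_0\tau T$, whereas $N\subset h_0T$. Hence $gN\cap N=\emptyset$.

The component of $\Omega(\Delta)$ containing $V\cup WY$ is invariant under both $F$ and $\tau$. It omits the limit point $\infty$. $\square$

Identify the free group $\Delta$ with the fundamental group of a compact orientable surface $S$. Let $g_1,\dots,g_n$ represent the boundary curves of $S$.

**Lemma 7.** *For every sufficiently large $m$ there are round balls $B_{i,j}$, $1\le i\le n$, $0\le j\le m$, with closures in $\Omega_0$ and with the following properties.*

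*(a) Consecutive members of each sequence $B_{i,0},B_{i,1},\dots,B_{i,m},g_iB_{i,0}$ are orthogonal.*

*(b) Apart from these pairs and their translates, the balls $gB_{i,j}$, indexed by $(g,i,j)$ with $g\in\Delta$, have pairwise disjoint closures.*

*Proof.* The quotient $\Omega_0/\Delta$ is a connected 3-manifold. Choose small balls $B_{i,0}$ whose closures embed disjointly in it. Join $\partial B_{i,0}$ to $\partial(g_iB_{i,0})$ by a smooth arc $\alpha_i\subset\Omega_0$ which is radial near both ends. By general position, the translates of the arcs can be made pairwise disjoint, and disjoint from the translates of the closed balls except at their endpoints.

Fix $i$, and prolong $\alpha_i$ beyond its end along a straight line. For small $r$, let $z_1$ and $z_*$ be the points of $\alpha_i$ near its two ends at which the ball of radius $r$ is orthogonal to $B_{i,0}$ and to $g_iB_{i,0}$ respectively. Let $z_{j+1}$ be the first point after $z_j$ at Euclidean distance $\sqrt2\,r$ from it.

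For $r$ at most some $r_0>0$, these points depend continuously on $r$. If $m$ is large, then $z_m$ comes after $z_*$ for $r=r_0$, and before $z_*$ for $r$ near zero. So $z_m=z_*$ for some $r<r_0$. Let $B_{i,j}$ be the ball of radius $r$ about $z_j$, for $1\le j\le m$. This gives (a).

If $r_0$ is small, the arcs are almost straight at scale $r$. Non-consecutive centers are then more than $2r$ apart, and only the end balls of a chain meet $B_{i,0}$ and $g_iB_{i,0}$. The rest of (b) follows from the compactness of the arcs. $\square$

Choose the same $m\ge4$ for $k=1,2$. Let $R$ be the group generated by the reflections in all the balls $gB_{i,j}$. By Lemma 1 and (2), the group $\Pi=R\rtimes\Delta$ is discrete. It is obtained from $\Delta$ by adding involutions $s_{i,j}$ and the relations
$$[s_{i,j},s_{i,j+1}]=1\quad(0\le j<m),\qquad[s_{i,m},\,g_is_{i,0}g_i^{-1}]=1 .$$

This presentation is independent of $k$. It presents the group of the closed hyperbolic 2-orbifold obtained from $S$ by dividing each boundary circle into $m+1$ mirrors meeting at right angles. We have thus extended $\rho_1,\rho_2$ to faithful discrete representations of $\Pi$.

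**Lemma 8.** *These representations of $\Pi$ are comparable.*

*Proof.* Let $Q_k$ be the fundamental polyhedron of $\rho_k(R)$. Choose $o_k$ in its interior, and write $d_k(g)=d(o_k,\rho_k(g)o_k)$. We prove that $d_2\le c\,d_1+c$ on $\Pi$ for some $c$. Passing to powers then gives one half of (1), and the other half is symmetric.

We work with $\rho_1$. Let $\mathcal C$ be the closed convex hull of $\Pi o_1$. Its ideal boundary is $\Lambda(\Pi)$. An ideal point of a face of $Q_1$ lies in $\Omega(\Delta)$, and on at most two of the spheres, which are then orthogonal. Such a point belongs to $\Omega(\Pi)$. So each face meets $\mathcal C$ in a compact set. There are finitely many $\Delta$-orbits of faces. Hence, for some $c_1$, every point of $\mathcal C\cap\partial Q_1$ is within $c_1$ of $\Delta o_1$.

Given $g\in\Pi$, cut the segment $[o_1,go_1]$ at the points where it crosses mirrors of $R$. Each cut point is within $c_1$ of $\Pi o_1$, and only finitely many mirrors meet the ball of radius $c_1+1$ about $o_1$. So the number $N$ of pieces is at most $c_2(d_1(g)+1)$, for a constant $c_2$.

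The $j$-th piece lies in a chamber $w_jQ_1$, with $w_j\in R$. Its endpoints are within $c_1$ of points $w_j\delta_jo_1$ and $w_j\delta'_jo_1$, with $\delta_j,\delta_j'\in\Delta$. We can take $w_1\delta_1=1$ and $w_N\delta_N'=g$. This writes $g$ as an alternating product of two kinds of elements:

- the elements $\delta_j^{-1}\delta_j'\in\Delta$, for which $d_1$ is at most the length of the $j$-th piece plus $2c_1$;
- the elements $(w_j\delta_j')^{-1}w_{j+1}\delta_{j+1}$, which belong to the finite set $\{d_1\le2c_1\}$.

By (6), $d_2\le3d_1+\mathrm{const}$ on $\Delta$. The triangle inequality now gives $d_2(g)\le3d_1(g)+c_3N$ for a constant $c_3$, as required. $\square$

Let $\Pi'\subset\Pi$ be a closed orientable surface subgroup of finite index, both of whose images preserve orientation. An equivariant homeomorphism between its two limit sets would match the limit sets of each non-elementary subgroup, since these are the unique minimal nonempty closed invariant sets.

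But the limit sets of $F\cap\Pi'$ and $\tau F\tau\cap\Pi'$ are $\Lambda(F)$ and $\tau_k\Lambda(F)$. They meet for $k=1$ and are disjoint for $k=2$. So there is no such homeomorphism, and $\Pi'$ is the group required in (3). Theorem 1 is proved. $\square$

## 5 Proof of Theorem 2

Regard the unit ball of $\mathbf R^3$ as $\mathbf H^3$, so that its isometries act conformally on $S^3$. Let $A$ be the open ball of radius $1/2$ about the origin. Let $B_0,B_1,B_2$ be the horoballs of Euclidean radius $3/10$ based at the vertices of an equilateral triangle inscribed in the equator. Their closures are disjoint. Since
$$(7/10)^2=(1/2)^2+(3/10)^2+2\cdot\tfrac12\cdot\tfrac3{10}\cos(\pi/3),$$
each of them meets $A$ at angle $\pi/3$.

**Lemma 9.** *There is a torsion-free lattice $\Gamma\subset\mathrm{Isom}^+\mathbf H^3$ with the following properties.*

*(a) The manifold $\mathbf H^3/\Gamma$ fibers over the circle and has at least four cusps. The $B_i$ project to three different cusps.*

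*(b) The balls $\gamma A$, $\gamma\in\Gamma$, have pairwise disjoint closures, and so do distinct horoballs of the form $\gamma B_i$. If the closure of $\gamma B_i$ meets that of $A$, then $\gamma B_i=B_i$.*

*Proof.* Identify the three base points with $\infty,0,1$. The horoballs are then permuted by an element of order three in $PSL_2(\mathbf Z)$. Their translates under $SL_2(\mathbf Z[\sqrt{-1}])$ are horoballs $B(v)$ attached to the primitive vectors $v$; write $B_i=B(v_i)$. The distance between distinct horoballs $B(v),B(v')$ is $d(B_0,B_1)+2\log|\det(v,v')|$, which is positive.

Only finitely many vectors $v$ have $\overline{B(v)}\cap\bar A\ne\emptyset$, and only finitely many matrices $\gamma$ have $\gamma\bar A\cap\bar A\neq\emptyset$. Choose a level $N$ so large that these vectors, and also these matrices, are pairwise incongruent modulo $N$. Take $N$ large enough, too, for the principal congruence subgroup of level $N$ to be torsion-free with at least four cusps.

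Let $\gamma$ lie in this subgroup, and suppose that $\overline{\gamma B_i}$ meets $\bar A$. Then $\gamma v_i$ is one of our vectors and is congruent to $v_i$, so $\gamma v_i=v_i$. This proves (b), and shows that the three cusps are different.

All these properties pass to subgroups of finite index. One such subgroup is fibered, since Bianchi groups virtually fiber [1]. $\square$

Let $\chi\colon\Gamma\to\mathbf Z$ be the surjection given by the fibration, and choose $t\in\Gamma$ with $\chi(t)=1$. Let $P_i\subset\Gamma$ be the stabilizer of $B_i$. Denote by $a_i$ and $s$ the reflections in $\partial B_i$ and $\partial A$.

All translates of our four balls lie in the unit ball, and $\Gamma$ acts freely and discontinuously on the exterior of the unit ball. By Lemmas 1 and 9 and by (2), these reflections and $\Gamma$ generate a discrete group
$$\mathcal G=\langle\,\Gamma,a_0,a_1,a_2,s\ \mid\ a_i^2=s^2=(a_is)^3=1,\ [a_i,P_i]=1\,\rangle\subset\mathrm{Isom}\,\mathbf H^4.\tag{7}$$

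We define a right action of $\mathcal G$ on $\mathbf Z/6\times\mathbf Z$. Let $v\mapsto v^s$ exchange $2j$ and $2j+1$, and let $v\mapsto v^a$ exchange $2j+1$ and $2j+2$. Let $\eta_i$ be the characteristic function of $\{2i,2i+1\}\subset\mathbf Z/6$. Put
$$\begin{aligned}(v,n)\,\gamma&=(v,\ n+\chi(\gamma))\qquad(\gamma\in\Gamma),\\ (v,n)\,s&=(v^s,\ n),\\ (v,n)\,a_i&=(v^a,\ n+\eta_i(v^a)-\eta_i(v)).\end{aligned}$$

All these maps commute with the shift $n\mapsto n+1$. Both $s$ and $a_i$ preserve $n-\eta_i(v)$, so their common orbits are the hexagons $\{(v,n+\eta_i(v)):v\in\mathbf Z/6\}$. The relations (7) therefore hold.

The action is transitive. Let $H$ be the stabilizer of $(0,0)$. Each reflection changes the parity of $v$, so $H\subset\mathrm{Isom}^+\mathbf H^4$.

We now describe a complex $X$ with fundamental group $H$. Let $L$ be the compact manifold obtained by truncating the cusps of $\mathbf H^3/\Gamma$, and let $\partial_iL$ be the torus with group $P_i$. Its infinite cyclic cover is $\tilde L=\Sigma\times\mathbf R$, where $\Sigma$ is the fiber.

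- Take a copy $\tilde L_v$ of $\tilde L$ for each $v\in\mathbf Z/6$. Label the lifts of the base point in it by $(v,n)$, $n\in\mathbf Z$.
- For each odd $v$ and each $i$, join $\tilde L_v$ to $\tilde L_{v^a}$ by the product of an interval with the preimage of $\partial_iL$. The two ends are matched by the deck translation through $\eta_i(v^a)-\eta_i(v)$. Crossing this product reads the letter $a_i$.
- For $i=0,1,2$ and $n\in\mathbf Z$, add an edge $e_{i,n}$, labelled $s$, from $(2i,n)$ to $(2i+1,n)$.
- For each $i,n$, attach a 2-cell $c_{i,n}$ along the hexagon through the points $(v,n+\eta_i(v))$.

This is the covering of a presentation complex for (7) corresponding to $H$, with the two edges of each involution identified and repeated cells discarded. So reading labels along loops gives an isomorphism $\pi_1(X,(0,0))\cong H$.

The boundary of $c_{i,n}$ runs once over $e_{i,n+1}$ and once over each $e_{j,n}$ with $j\ne i$, all in the positive direction. It contains no other edge $e_{j,n'}$. Let $X_m\subset X$ be obtained by deleting all $e_{i,n}$ and $c_{i,n}$ with $n<m$.

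**Lemma 10.** *The group $\pi_1(X_m)$ is free and non-abelian, of finite rank independent of $m$. The map $\pi_1(X_{m+1})\to\pi_1(X_m)$ is injective and not surjective.*

*Proof.* The first two steps of the construction produce three connected spaces. Each consists of two copies of $\Sigma\times\mathbf R$, joined by gluings which respect the fibers. Each is therefore homotopy equivalent to a compact surface. This surface has nonempty boundary, because $L$ has a fourth boundary torus.

Adding $e_{0,m},e_{1,m},e_{2,m}$ joins the three spaces in a cycle. The result has a non-abelian free fundamental group, of some finite rank $r$ independent of $m$. We obtain $X_m$ from it by adding the pairs $(e_{i,n+1},c_{i,n})$ for $n=m,m+1,\dots$. Each addition is an elementary expansion. This proves the first assertion.

The relative chain complex of $(X_m,X_{m+1})$ has three edges $e_{j,m}$ and three 2-cells $c_{i,m}$. Its boundary matrix is
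$$\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix},$$
of determinant $2$. Hence $H_1(X_{m+1})\to H_1(X_m)$ is injective with cokernel $\mathbf Z/2$. In particular, the map of fundamental groups is not surjective.

Its image is a free group on at most $r$ generators, and it spans $H_1(X_m;\mathbf Q)=\mathbf Q^r$. So the image has rank exactly $r$. Free groups of finite rank are Hopfian, so the map is injective. $\square$

The complex $X$ is the increasing union of the $X_m$ as $m\to-\infty$. By Lemma 10, each $\pi_1(X_m,(0,0))$ embeds in $H$. Call its image $K_m$. These are non-abelian free Kleinian groups of finite rank, and $K_{m+1}\subsetneq K_m$.

The shift $n\mapsto n+1$ preserves labels and carries $X_m$ onto $X_{m+1}$. The element $t$ labels a path in $\tilde L_0$ from $(0,0)$ to $(0,1)$. Hence $tK_mt^{-1}=K_{m+1}$. The group $K=K_0$ and the element $t$ have the required properties, and Theorem 2 is proved. $\square$
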